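\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,paralist}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\def\LL{Lanczos-Lovelock}

\title{Exact Thermodynamic Structure of the \LL\ Action\\ on an Arbitrary Null Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The surface term of the Einstein-Hilbert action is a product of two conjugate variables, and on a stationary null surface the two parts of its variation are $T\delta S$ and $S\delta T$. The known extension to \LL\ models also requires stationarity conditions. We obtain the exact form of this result for every \LL\ model, on any smooth null surface, for any variation that keeps the surface null. We construct a pair of variables $(\sQ,\sP)$, with $\sQ$ an algebraic function of the induced metric, for which the boundary variation of the action is $\delta\sP\,\sQ$ up to an explicit corner term. The complementary term $\sP\,\delta\sQ$ is the sum of $T\delta S$, with $S$ the Jacobson-Myers entropy, and the work done by a viscous stress and a momentum density, both given in closed form. The field equations on the surface become a Navier-Stokes equation and an entropy balance law, valid arbitrarily far from equilibrium. We also prove a converse: a covariant metric theory, with any finite number of derivatives, has such a structure on all null surfaces only if its field equations are of \LL\ form. Finally, we determine all the choices of metric variable that give the $T\delta S$, $S\delta T$ splitting in Einstein's theory.
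\end{abstract}

\section{Introduction}

Horizons carry an entropy and a temperature \cite{Bek,Haw}. Since a patch of any null surface is a horizon for suitably accelerated observers, it has been proposed that gravitational dynamics is itself a form of thermodynamics \cite{Jac,Pad}. If so, the gravitational action should have a thermodynamic structure on every null surface, and in theories more general than Einstein's.

Parattu, Majhi and Padmanabhan \cite{PMP} found such a structure in general relativity. The surface term of the action is built from the product of $f^{ab}=\sqrt{-g}g^{ab}$ and its momentum $N^c_{ab}$, which they called holographically conjugate variables (HCVs). On a null surface, $N^c_{ab}\delta f^{ab}$ gives $T\delta S$, while $f^{ab}\delta N^c_{ab}$, which is the boundary variation of the action, gives $S\delta T$. Their derivation takes the area element and the surface gravity to be constant along the generators. They asked for extensions to time-dependent metrics and to \LL\ models, and for the reason why only special variables work. The closest results in the literature are the following:
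\begin{enumerate}[a)]
\item Chakraborty and Padmanabhan \cite{CP} obtained the splitting in \LL\ models under stationarity conditions. Their variables are the connection and a tensor density made from the curvature, so that beyond Einstein's theory neither is determined by the induced metric.
\item In general relativity, the boundary variation on a general null surface is known completely \cite{PCMP,LMPS}. So are the associated stress tensor and conservation laws \cite{Damour,HF,CFSS,CFL}, and nonperturbative entropy balance laws \cite{RB,SST}.
\item Chakraborty and Parattu \cite{ChPa} found a null boundary term for \LL\ models, assuming a null foliation. They discard total derivatives and all terms proportional to the variation of the metric, and hence do not obtain the $p\,\delta q$ term. Cano \cite{Cano} inferred terms for null joints from the non-null ones.
\item The stress tensor of the horizon fluid in these models is known to first order about static horizons with maximally symmetric sections \cite{JMS,KK}. The dynamical entropy of \cite{HWZ,VY} applies to higher curvature theories, but is constructed perturbatively about a Killing horizon.
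\item On a general null surface, the \LL\ equations give a thermodynamic identity for virtual displacements off the surface \cite{Ch}. This concerns a different component of the field equations from those governing evolution along the surface.
\end{enumerate}
To our knowledge, the $p\,\delta q$ term on an evolving null surface has not been found for the higher \LL\ models. We compute it exactly, for all the models at once and in all dimensions, without symmetry assumptions or gauge conditions. We then show that no other metric theory admits a result of this form. For Einstein's theory our boundary variation and balance laws reduce to the known ones in (b).

The paper is organized as follows. Section \ref{prelim} sets up the action and the geometry. In Section \ref{hcv} we construct the variables, derive the main identity and state its converse. Section \ref{grav} expresses the field equations on the surface in these variables, and Section \ref{therm} gives the thermodynamic interpretation and compares it with known cases. We conclude in Section \ref{concl}. Three proofs are given in the appendices.

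Spacetime has dimension $n+2\geq3$ and signature $(-,+,\dots,+)$, and $G=\hbar=c=1$. Lower case indices refer to spacetime and upper case indices to the $n$ transverse directions. All fields are smooth. When we integrate over a cross-section, it is assumed to be compact, oriented and without boundary.

\section{Preliminaries: The \LL\ Action and Null Surfaces}
\label{prelim}

\subsection{The Action and its Variation}

Let $E_a$ be a frame with constant inner products and $e^a$ the dual coframe. The connection is defined by $\nabla E_b=\omega^a{}_bE_a$ and has curvature two-form $R^a{}_b$. We use the algebra of double forms \cite{Kul}. A form of type $(p,r)$ is a $p$-form with $r$ antisymmetric frame indices, written $X=X^{a_1\dots a_r}E_{a_1}\cdots E_{a_r}$. Products are exterior products, taken separately on the forms and on the symbols $E_a$. The variation $\delta$ and the covariant exterior derivative $\cD$ act on the components. For $Y$ of type $(p',r')$,
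\be
XY=(-1)^{pp'+rr'}YX,\qquad \cD(XY)=(\cD X)Y+(-1)^pX\,\cD Y .
\ee
Thus forms with $p=r$ commute with one another, and those of type $(2,2)$ commute with everything. We write $\langle X\rangle$ for the coefficient in $X$ of the oriented product of all $n+2$ symbols $E_a$. For any metric connection, $d\langle X\rangle=\langle\cD X\rangle$.

Put $\bfe=e^aE_a$, $\bw=\omega^{ab}E_aE_b$ and $\bR=R^{ab}E_aE_b$. The volume form is ${\rm vol}=\langle\exp\bfe\rangle$. A \LL\ model \cite{Lov} is specified by a polynomial $W(x)=\sum_mc_mx^m$, and its Lagrangian form is
\be
16\pi\mathbf L=\langle W(\bR)\exp\bfe\rangle=\sum_m\frac{c_m}{2^m}\,\delta^{a_1b_1\dots a_mb_m}_{c_1d_1\dots c_md_m}R^{c_1d_1}{}_{a_1b_1}\cdots R^{c_md_m}{}_{a_mb_m}\,{\rm vol}.
\ee
Einstein's theory is $W(x)=x$. Using $\delta\bR=\cD\delta\bw$, $\cD\bR=0$ and $\cD\bfe=0$, we get
\be
\delta\mathbf L=-\frac{1}{16\pi}\cG^{ab}\delta g_{ab}\,{\rm vol}+d\Theta,\qquad 16\pi\Theta=\langle\delta\bw\,W'(\bR)\exp\bfe\rangle .
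\label{var}
\ee
The symmetric, divergence-free tensor $\cG_{ab}$ is defined by
\be
\langle X^a{}_b\,e^bE_a\,W(\bR)\exp\bfe\rangle=-2\,\cG^b{}_aX^a{}_b\,{\rm vol},
\label{Gdef}
\ee
and the field equations are $\cG_{ab}=8\pi T_{ab}$.

The boundary term $\Theta_g$ of the metric formulation has the variation $\delta\Gamma$ of the Christoffel symbols in place of $\delta\omega$. If $\delta e^a=\lambda^a{}_be^b$, then $\delta\Gamma^a{}_b=\delta\omega^a{}_b+\cD\lambda^a{}_b$. Hence the two differ by an exact form:
\be
\Theta_g=\Theta+\frac1{16\pi}\,d\langle\boldsymbol\lambda\,W'(\bR)\exp\bfe\rangle,\qquad\boldsymbol\lambda=\lambda^{ab}E_aE_b .
\label{Thg}
\ee

\subsection{Geometry of a Null Surface}

Let $\N$ be a null hypersurface and $u$ a function on it whose derivative along the future-directed generators is positive. The level sets of $u$ will be called cuts. The induced metric and the null normal are
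\be
ds^2_{\N}=q_{AB}(dx^A-v^Adu)(dx^B-v^Bdu),\qquad \ell=\partial_u+v^A\partial_A .
\ee
We hold $\N$ and $u$ fixed and allow every variation of the metric under which $\N$ stays null. The neighbouring surfaces need not be null. Below, $\delta q_{AB}$ and $\delta v^A$ stand for the frame components of the variations of $q$ and $v$.

Choose $E_A$ orthonormal and tangent to the cuts, $E_+=\ell$, and $E_-=k$, the other null normal of the cuts, with $k\cdot\ell=-1$. From now on forms are pulled back to $\N$, so that $e^+=du$ and $e^-=0$. Define one-forms $\varpi$, $\vt^A$, $\psi^A$ by
\be
\nabla\ell=\varpi\,\ell+\vt^AE_A,\qquad\nabla k=-\varpi\,k+\psi^AE_A ,
\ee
and put $e=e^AE_A$, $\vt=\vt^AE_A$, $\psi=\psi^AE_A$ and $a=\omega^{AB}E_AE_B$. Let $D$ be the covariant exterior derivative of the rotation connection $\omega^{AB}$ on $\N$, and $F=F^{AB}E_AE_B$ its curvature. Then
\begin{align}
\bfe&=e+du\,\ell,\qquad \bw=a+2k\vt+2\ell\psi+2\varpi\,k\ell,\label{conn}\\
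\bR&=F+2\vt\psi+2kZ+(\text{terms containing }\ell),\qquad Z\equiv D\vt-\varpi\vt .\label{curv}
\end{align}
The three components of $\cD\bfe=0$ are
\be
De=du\,\vt,\qquad\vt_A\wedge e^A=0,\qquad\varpi\wedge du+\psi_A\wedge e^A=0 .
\label{tors}
\ee
The last two give
\be
\vt_A=\theta_{AB}e^B,\qquad\varpi=\kappa\,du+\Omega_Ae^A,\qquad\psi_A=\Psi_{AB}e^B+\Omega_Adu ,
\ee
with $\theta_{AB}$ and $\Psi_{AB}$ symmetric. Here $\kappa$ is the surface gravity, $\nabla_\ell\ell=\kappa\ell$. The first relation in \eq{tors} determines $a$ and $\theta_{AB}=\frac12\pounds_\ell q_{AB}$ in terms of $e$. So $a$, $F$ and $\vt$ are intrinsic to $\N$, while $\kappa$, $\Omega_A$ and $\Psi_{AB}$ involve derivatives of the metric off $\N$. The expansion is $\theta=\theta^A_A$.

Applying $D$ to the first relation in \eq{tors} gives $F^A{}_B\wedge e^B=-du\wedge D\vt^A$, which fixes the $du$ component of $F$. With $\hat R_{ABIJ}$ the curvature of the cuts, we have
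\begin{align}
F_{AB}&=\tfrac12\hat R_{ABIJ}\,e^I\wedge e^J+(D_B\theta_{AI}-D_A\theta_{BI})\,du\wedge e^I,\label{Fc}\\
Z^A&=(D_I-\Omega_I)\theta^A_J\,e^I\wedge e^J+\zeta^A_I\,du\wedge e^I,\qquad \zeta^A_B\equiv\pounds_\ell\theta^A_B+\theta^A_I\theta^I_B-\kappa\theta^A_B .\label{Zc}
\end{align}
By \eq{curv}, $\zeta_{AB}=-R_{A\ell B\ell}$ is the tidal curvature.

Finally, for $X$ with transverse indices only, let $[X]$ be the coefficient of $E_1\cdots E_n$. Square brackets will have only this meaning. We orient the $E_A$ so that $\langle k\ell X\rangle=[X]$. With $\epsilon=e^1\wedge\dots\wedge e^n$, components are obtained from
\be
\big[e^{B_1}\cdots e^{B_p}E_{A_1}\cdots E_{A_p}\exp e\big]=\delta^{B_1\dots B_p}_{A_1\dots A_p}\,\epsilon .
\label{comp}
\ee
We orient $\N$ by $du\wedge\epsilon$, which is its orientation as the boundary of the region out of which $k$ points.

\section{Holographically Conjugate Variables on a Null Surface}
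\label{hcv}

\subsection{Variation of the Action and the Variables $\sQ$ and $\sP$}

In Einstein's theory, the HCVs bring the boundary variation of the action to the form $q\,\delta p$, with $q$ free of derivatives of the metric. We shall show that the same is achieved in every \LL\ model by
\be
\sQ=\exp e,\qquad 8\pi\sP=(\varpi+du\,\vt)\,W'(F)+2\psi Z\,\Phi,\qquad\Phi\equiv\int_0^1dt\;W''(F+2t\,\vt\psi).
\label{PQ}
\ee
All of these are finite sums. The precise statement is that, \textit{on any null surface, for any variation that keeps it null, and without using the field equations,}
\be
\Theta=[\delta\sP\,\sQ]+dC=\delta[\sP\sQ]-[\sP\,\delta\sQ]+dC .
\label{main}
\ee
The corner form is
\be
8\pi C=\Big[\Big\{\big((\varpi-du\,\vt)W''(F)+2\psi Z\tilde\Phi\big)\,\delta a+2\psi\,\Phi\,\delta\vt\Big\}\sQ\Big],
\label{C}
\ee
where $\tilde\Phi$ is defined like $\Phi$, with $W'''$ in place of $W''$. Both $C$ and $[\sP\,\delta\sQ]$ vanish when $e$ is held fixed on $\N$.

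We derive this by interpolating between two connections, as was done for non-null surfaces in \cite{Myers,GW}. A null surface has no Levi-Civita connection of its own to serve as reference. We use instead the intrinsic part of \eq{conn}:
\be
\bw_t=\bw_0+t\Delta,\qquad\bw_0=a+2k\vt,\qquad\Delta=2\ell\psi+2\varpi\,k\ell .
\ee
This replaces $(\varpi,\psi)$ by $(t\varpi,t\psi)$, which leaves all three relations in \eq{tors} valid. Therefore $\cD_t\bfe=0$ on $\N$ for every $t$. By \eq{curv}, the curvature of $\bw_t$ is
\be
\bR_t=F_t+2kZ_t+(\text{terms containing }\ell),\qquad F_t=F+2t\,\vt\psi,\qquad Z_t=Z+(1-t)\varpi\vt .
\ee
Let $\Theta_t$ be given by \eq{var} with $\bw_t$ in place of $\bw$. Since $\partial_t\bR_t=\cD_t\Delta$ and $\delta\bR_t=\cD_t\delta\bw_t$, we have
\be
\partial_t\big(\delta\bw_tW'(\bR_t)\big)-\delta\big(\Delta W'(\bR_t)\big)=\big(\cD_t\Delta\;\delta\bw_t-\Delta\,\cD_t\delta\bw_t\big)W''(\bR_t)=\cD_t\big(\Delta\,\delta\bw_tW''(\bR_t)\big).
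\ee
Every term of $\Delta$ contains $\ell$, so $\Delta\,\delta\Delta=0$ and $\Delta\,\delta\bw_t=\Delta\,\delta\bw_0$. Multiplying by $\exp\bfe$ and using $\cD_t\bfe=0$ gives
\be
16\pi\,\partial_t\Theta_t=\big\langle\delta\big(\Delta W'(\bR_t)\big)\exp\bfe\big\rangle+d\big\langle\Delta\,\delta\bw_0W''(\bR_t)\exp\bfe\big\rangle .
\label{dt}
\ee

Next we evaluate the right-hand side. The factor $\ell$ in $\Delta$ removes all other terms containing $\ell$. So $\exp\bfe$ can be replaced by $\sQ$, and any polynomial $w(\bR_t)$ by $w(F_t)+2kZ_tw'(F_t)$. Only terms with one factor of $k$ contribute. Using $\ell\psi k=k\ell\psi$, and writing $U_t(w)\equiv\varpi\,w(F_t)+2\psi Z_t\,w'(F_t)$, we find
\begin{align}
\big\langle\delta\big(\Delta W'(\bR_t)\big)\exp\bfe\big\rangle&=2\big[\delta U_t(W')\,\sQ\big],\label{ev1}\\
\big\langle\Delta\,\delta\bw_0W''(\bR_t)\exp\bfe\big\rangle&=2\big[\big\{U_t(W'')\,\delta a+2\psi\,W''(F_t)\,\delta\vt\big\}\sQ\big].\label{ev2}
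\end{align}
Now $\psi Z_t=\psi Z-(1-t)\varpi\vt\psi$ and $\partial_tF_t=2\vt\psi$. Hence $U_t(w)=-\varpi\,\partial_t\{(1-t)w(F_t)\}+2\psi Zw'(F_t)$, and
\be
\int_0^1dt\;U_t(w)=\varpi\,w(F)+2\psi Z\int_0^1dt\;w'(F_t).
\label{Uint}
\ee

It remains to compute $\Theta_0$. The curvature of $\bw_0$ is exactly $F+2kD\vt$. Neither this nor $\delta\bw_0$ contains $\ell$, which must therefore come from $\exp\bfe=(1+du\,\ell)\sQ$. The factor $du\,\ell$ commutes with $\delta\vt$ and anticommutes with $\delta a$, so
\be
8\pi\Theta_0=du\wedge\big[\big\{\delta\vt\,W'(F)+D\vt\,\delta a\,W''(F)\big\}\sQ\big].
\ee
We substitute $D\vt\,\delta a=\vt\,\delta F+D(\vt\,\delta a)$. Since $DF=0$, and since $D\sQ=du\,\vt\,\sQ$ is annihilated by the overall $du$, this gives
\be
8\pi\Theta_0=\big[\delta\big(du\,\vt\,W'(F)\big)\sQ\big]-d\big[du\,\vt\,W''(F)\,\delta a\,\sQ\big].
\label{Th0}
\ee
Integrating \eq{dt} from $t=0$ to $1$ with the help of Eqs.~(\ref{ev1})--(\ref{Uint}), and adding \eq{Th0}, we obtain \eq{main} with the corner form in \eq{C}.

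\subsection{Which Theories and Which Variables Have This Structure}

One may ask whether \eq{main} has an analogue for more general Lagrangians. Let the Lagrangian be any smooth scalar function of the metric, the curvature and finitely many of its covariant derivatives, defined for all metrics. Any analogue of \eq{main} in which $\sQ$ depends only on the metric on $\N$ implies the following weaker property:
\begin{quote}
(H) For every null surface $\N$ there is a local form $B$, which may depend on any finite number of derivatives of the metric, such that $\int_\N\Theta=\delta\int_\N B$ for all compactly supported variations with $\delta g_{ab}=0$ on $\N$.
\end{quote}
We prove in Appendix \ref{appA} that \textit{if (H) holds for all metrics, the field equations are those of a \LL\ model}. This does not follow from counting derivatives. For example, the scalar field Lagrangian $(\Box\phi)^2$ has fourth order field equations. Yet its boundary variation on a null surface involves only $\delta\phi$ and the tangential derivative $\ell^a\partial_a\delta\phi$, so it satisfies (H) with $B=0$. General covariance is what excludes such examples in gravity.

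A second question, left open in \cite{PMP}, is why only some metric variables give the thermodynamic splitting in Einstein's theory. Let $y^I(g_{ab})$ be any invertible algebraic change of variables, with momenta $p^c_I$. We show in Appendix \ref{appB} that $p_I\delta y^I$ is the same for all such choices. Further, \textit{$y^I\delta p_I$ gives $S\delta T$ on all stationary horizons if and only if the $y^I$ are homogeneous of degree one in $f^{ab}$}, that is, of degree $n/2$ in $g_{ab}$. In four dimensions this is the scaling condition by which the HCVs were selected in \cite{PMP}, which proves the connection suspected there.

\section{Gravity in terms of $\sQ$ and $\sP$}
\label{grav}

\subsection{Stress Tensor and Momentum Density}

The term $[\sP\,\delta\sQ]=[\sP\,\delta e\,\sQ]$ contains no derivatives of the variation. We define $\Pi^{AB}$ and $j_A$ by
\be
[\sP X\sQ]=\big(\Pi^{AB}X_{AB}+j_AX^A\big)\,du\wedge\epsilon\qquad\text{for}\quad X=(X^A{}_Be^B+X^Adu)E_A .
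\label{Pidef}
\ee
The tensor $\Pi^{AB}$ is symmetric. To see this, apply \eq{main} to a rotation $\delta e^A=\lambda^A{}_Be^B$, with $\lambda_{AB}$ antisymmetric and of compact support. The metric does not change, so $\Theta_g=0$ and $\Theta$ is exact by \eq{Thg}. Also, $[\sP\sQ]$ is invariant. Hence $\int\Pi^{AB}\lambda_{AB}\,du\wedge\epsilon=0$ for all such $\lambda_{AB}$.

Up to a rotation, a general variation is $\delta e^A=\frac12\delta q^A{}_Be^B-\delta v^Adu$. Therefore
\be
[\sP\,\delta\sQ]=\big(\tfrac12\Pi^{AB}\delta q_{AB}-j_A\delta v^A\big)\,du\wedge\epsilon .
\label{pdq}
\ee
Only the variation of the induced metric appears. In particular, no term involves the variation of $k$.

\subsection{The Field Equations on the Null Surface}

The components $\cG_{\ell\ell}$ and $\cG_{\ell A}$ obey the following identities, proved in Appendix \ref{appC}:
\begin{align}
\frac1{8\pi}\,d\big[\vt\,W'(F)\,\sQ\big]&=\Big(\Pi^{AB}\theta_{AB}-\frac{\cG_{\ell\ell}}{8\pi}\Big)\,du\wedge\epsilon,\label{en}\\
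(\pounds_\ell+\theta)j_A+D_B\Pi^B{}_A&=-\frac{\cG_{\ell A}}{8\pi}.\label{mom}
\end{align}
When $\cG_{ab}=8\pi T_{ab}$, these are the energy and momentum balance of a fluid with stress $\Pi^{AB}$ and momentum density $j_A$. For $W(x)=x$ they are the Raychaudhuri equation and Damour's equation \cite{Damour}.

\section{Thermodynamics with the Variables $\sQ$ and $\sP$}
\label{therm}

\subsection{Surface Term and its Variation}

Let $T=\kappa/2\pi$. The Jacobson-Myers entropy \cite{JM} of a cut is $S=\oint s\,\epsilon$. Its density $s$, and a tensor $\Sigma^{AB}$, are defined on the cut by
\be
s\,\epsilon=\tfrac14[W'(F)\sQ],\qquad\Sigma^{AB}X_{AB}\,\epsilon=\tfrac14[W'(F)\,X^A{}_Be^BE_A\,\sQ].
\ee
Comparison with \eq{Gdef} shows that $\Sigma^{AB}$ is a sum of \LL\ tensors of the cut, so it is symmetric and divergence-free. On a cut $De=0$, and the variation of $F$ contributes only an exact form to $\delta(s\epsilon)$. Hence
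\be
\delta S=\tfrac12\oint\Sigma^{AB}\delta q_{AB}\,\epsilon,\qquad\frac{dS}{du}=\oint\Sigma^{AB}\theta_{AB}\,\epsilon .
\label{dS}
\ee
Separating the term $\kappa\,du\,W'(F)$ in \eq{PQ}, we write
\be
\sP=\tfrac14T\,du\,W'(F)+\sP_{\rm v},\qquad8\pi\sP_{\rm v}=(\Omega_Ae^A+du\,\vt)W'(F)+2\psi Z\Phi .
\ee
The surface term and the stress then become
\be
[\sP\sQ]=Ts\,du\wedge\epsilon+[\sP_{\rm v}\sQ],\qquad\Pi^{AB}=T\Sigma^{AB}+\tau^{AB},
\label{split}
\ee
where $\tau^{AB}X_{AB}\,du\wedge\epsilon=[\sP_{\rm v}\,X^A{}_Be^BE_A\,\sQ]$.

Every term of $\tau^{AB}$ and of $[\sP_{\rm v}\sQ]$ has a factor of $\theta_{AB}$ or of one of its first derivatives. For the terms with $\vt$ or $Z$ this is clear from \eq{Zc}. In the remaining term, the necessary factor $du$ can only come from $F$, and \eq{Fc} applies. So $\tau^{AB}$ is a viscous stress. It contains $\kappa$ only through the tidal curvature $\zeta_{AB}$.

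These formulas hold for any $T(u,x^A)$. Suppose now that $T$ is uniform on each cut of the unvaried metric. This is a condition on the choice of $u$, and not on the geometry: if $V>0$ is an affine parameter, $u=\kappa^{-1}\ln V$ gives any desired constant $\kappa>0$. Equations (\ref{pdq}), (\ref{dS}) and (\ref{split}) give
\begin{align}
\int_\N[\sP\,\delta\sQ]&=\int du\,\Big\{T\,\delta S+\oint\big(\tfrac12\tau^{AB}\delta q_{AB}-j_A\delta v^A\big)\epsilon\Big\},\label{TdS}\\
\int_\N[\delta\sP\,\sQ]&=\int du\oint\big(s\,\delta T-\tfrac12\tau^{AB}\delta q_{AB}+j_A\delta v^A\big)\epsilon+\delta\int_\N[\sP_{\rm v}\sQ].\label{SdT}
\end{align}
\textit{These are the exact forms of the relations $p\,\delta q=T\delta S$ and $q\,\delta p=S\delta T$.} The surface may have any expansion and shear, and the variation may depend on time.

\subsubsection{Surfaces in equilibrium}

If $\theta_{AB}=0$ on $\N$, then $\tau^{AB}=0$ and $j_A=-\Sigma_A^B\Omega_B/2\pi$. For every variation with $\delta v^A=0$, stationary or not, \eq{TdS} is then $\int du\,T\delta S$. If also $\delta\theta_{AB}=0$, \eq{SdT} is $\int du\oint s\,\delta T\,\epsilon$, and we recover the splitting of \cite{PMP,CP}.

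The condition $\delta\theta_{AB}=0$ can be dropped when $v^A=0$ and $\kappa$, $\Omega_A$, $\Psi_{AB}$ are independent of $u$. In that case $\delta[\sP_{\rm v}\sQ]$ is a linear differential operator with $u$-independent coefficients acting on $\delta\theta_{AB}=\frac12\partial_u\delta q_{AB}$. It is therefore a total $u$-derivative and contributes only on the end cuts.

\subsubsection{An application: Einstein and Gauss-Bonnet gravity}

Take $W=c_0+c_1x+c_2x^2$. Using Eqs.~(\ref{Fc})--(\ref{comp}), and omitting the factor $du\wedge\epsilon$, the surface term is
\begin{align}
16\pi[\sP\sQ]={}&2c_1(\kappa+\theta)+4c_2\Big\{\kappa\hat R-2\hat G^{AB}\theta_{AB}+2(\Psi^{AB}-\Psi^I_Iq^{AB})\zeta_{AB}\nonumber\\
&+4\Omega^A(D_A\theta-D_B\theta^B_A)-2(\theta q^{AB}-\theta^{AB})\Omega_A\Omega_B\Big\},
\label{GB}
\end{align}
where $\hat G_{AB}$ is the Einstein tensor of the cut. The other quantities are $4\Sigma^{AB}=c_1q^{AB}-4c_2\hat G^{AB}$ and
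\begin{align}
8\pi\tau^A_B={}&c_1(\theta\delta^A_B-\theta^A_B)+c_2\,\delta^{AIJK}_{BLMN}\,\theta^L_I\hat R^{MN}{}_{JK}\nonumber\\
&+4c_2\,\delta^{AIJ}_{BLM}\big(\Omega_ID^L\theta^M_J+\Omega^LD_I\theta^M_J-\Omega_I\Omega^L\theta^M_J-\Psi^L_I\zeta^M_J\big),\label{tauGB}\\
2\pi j_A={}&-\Sigma^B_A\Omega_B-c_2\,\delta^{IJK}_{LMA}\,\Psi^L_I(D_J-\Omega_J)\theta^M_K .
\end{align}
These expressions can be checked in four ways.
\begin{enumerate}[a)]
\item For $c_1=1$, $c_2=0$ and $\delta v^A=0$, we get $16\pi[\delta\sP\,\sQ]=\{2\delta(\kappa+\theta)+\theta^{AB}\delta q_{AB}\}\,du\wedge\epsilon$. This equals $f^{ab}\delta N^r_{ab}$ as computed in Gaussian null coordinates in \cite{PMP}, before the $u$-derivatives are dropped.
\item The $c_2$ part of \eq{GB} agrees with Eq.~(48) of \cite{ChPa}, up to the overall orientation sign and the intrinsic term $\hat G^{AB}\theta_{AB}$, which their method does not fix.
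\item For $n=2$, where the Gauss-Bonnet term is topological, $c_2$ drops out of $\Sigma^{AB}$, $\tau^{AB}$ and $j_A$.
\item A static planar horizon has flat cuts, $\Omega_A=0$ and $\Psi_{AB}=-q_{AB}/r_h$. For slow linear perturbations $\zeta_{AB}\to-\kappa\theta_{AB}$, and \eq{tauGB} gives the shear viscosity $\{c_1-4c_2(n-2)\kappa/r_h\}/16\pi$. This is the value found from a stretched horizon in \cite{JMS,KK}.
\end{enumerate}

\subsection{Entropy Balance and the Navier-Stokes Equation}

We now impose the field equations. By \eq{dS}, the integral of $[\vt W'(F)\sQ]$ over a cut is $4\,dS/du$. Integrating \eq{en} between two cuts and differentiating with respect to $u$, we obtain
\be
\oint T\,\Sigma^{AB}\theta_{AB}\,\epsilon-\frac1{2\pi}\frac{d^2S}{du^2}=\oint\big(T_{\ell\ell}-\tau^{AB}\theta_{AB}\big)\epsilon .
\ee
When $u$ is chosen so that $\kappa$ is a positive constant, this reads
\be
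T\,\frac{d}{du}\Big(S-\frac1\kappa\frac{dS}{du}\Big)=\oint\big(T_{\ell\ell}-\tau^{AB}\theta_{AB}\big)\epsilon .
\label{bal}
\ee
The quantity in parentheses on the left is $S-V\,dS/dV$, the dynamical entropy of \cite{HWZ,VY}. The viscous term is at least quadratic in $\theta_{AB}$ and its derivatives, so linearizing about a Killing horizon gives their physical process first law. \eq{bal} is its completion to all orders, and requires no stationary background. The viscous term has no definite sign even in Einstein's theory, so we do not claim a second law.

Similarly, \eq{mom} and \eq{split} give the Navier-Stokes equation of an arbitrary null surface:
\be
(\pounds_\ell+\theta)j_A=-\Sigma_A^BD_BT-D_B\tau^B_A-T_{\ell A}.
\label{NS}
\ee
On a Killing horizon in vacuum it reduces to $\Sigma^B_AD_BT=0$, the constraint studied in connection with the zeroth law in \cite{GS}.

\subsection{Action Principle in a Region Bounded by Null Surfaces}

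Consider a region bounded by null segments that meet in pairs along cuts, and orient each segment as part of the boundary. Hold the induced metrics and the $E_A$ fixed. By \eq{main}, subtracting $\int[\sP\sQ]$ for each segment cancels the boundary variation of the action, except for the exact term in \eq{Thg}.

At a joint $J$ between $\N_1$ and $\N_2$, let $\beta=-\ell_1\cdot\ell_2$. Then $k_1=\ell_2/\beta$, $k_2=\ell_1/\beta$ and, on $J$, $\psi_1=\vt_2/\beta$. The vectors $\ell_1$ and $\ell_2$ do not vary, so $\boldsymbol\lambda_1-\boldsymbol\lambda_2=-2(\delta\beta/\beta)\,k_1\ell_1$. Orient $J$ as a boundary of $\N_1$ and use the bracket of $\N_1$. The exact terms then leave $-(1/8\pi)\int_J(\delta\beta/\beta)[W'(F+2\vt_1\vt_2/\beta)\sQ]$, which is cancelled by adding
\be
A_J=\frac1{8\pi}\int_J\int_1^\beta\frac{db}{b}\,\big[W'(F+2\vt_1\vt_2/b)\,\sQ\big].
\ee
The logarithmic part of $A_J$ is $(1/2\pi)\int_Js\ln\beta\;\epsilon$, which has the form proposed in \cite{Cano}. The resulting action is stationary on solutions when only the degenerate induced metric is fixed on the boundary.

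\section{Conclusions}
\label{concl}

The splitting of the gravitational surface term into $T\delta S$ and $S\delta T$ is the equilibrium limit of an identity, \eq{main}, that holds on every smooth null surface in every \LL\ model. Away from equilibrium, $T\delta S$ is accompanied by the work of a viscous stress and a momentum density. The same quantities turn the field equations on the surface into the exact balance laws (\ref{bal}) and (\ref{NS}). The class of theories cannot be enlarged, since the existence of such an identity forces the field equations to be of \LL\ form.

We have not treated caustics, or variations that change the causal character of the boundary. The temperature, and with it the separation of the stress into thermal and viscous parts, depends on the choice of $u$. It remains open whether the explicit form of $\tau^{AB}\theta_{AB}$ leads to a second law at finite coupling under suitable conditions, complementing the effective field theory result of \cite{DR}.

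\appendix

\section{Proof that Property (H) Implies the \LL\ Equations}
\label{appA}

Let $\mathcal E^{ab}$ be the Euler-Lagrange density, $\nu$ the highest order of derivatives of the metric on which it depends, and $\mathcal K$ its linearization. Suppose that $\nu\geq3$. Choose a metric $g$ and a point $x_0$ at which the order $\nu$ symbol $\sigma(\xi)$ of $\mathcal K$ is not zero. It is a matrix of homogeneous polynomials of degree $\nu$ in the covector $\xi$.

Take any nonzero null covector $\xi$ at $x_0$. There is a local null surface $\N$ through $x_0$ with normal $\xi$, generated by the null geodesics orthogonal to a small spacelike $n$-surface. Choose coordinates $x=(r,z)$ centred at $x_0$, with $\N$ at $r=0$ and $dr=\xi$ at $x_0$.

Let $h_1$ and $h_2$ be symmetric tensors supported near $x_0$ and vanishing on $\N$. The surface $\N$ is null for all the metrics $g+s_1h_1+s_2h_2$. By (H), the derivative of $\int_{r>0}\mathbf L-\int_\N B$ with respect to $s_i$ is $\int_{r>0}\mathcal E\cdot h_i$, where $\N$ is oriented as the boundary of $r>0$. Equality of the mixed second derivatives gives
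\be
\int_{r>0}\big(h_1\cdot\mathcal Kh_2-h_2\cdot\mathcal Kh_1\big)=0 .
\ee
Put $h_i(x)=H_i(x/\varepsilon)$, multiply by $\varepsilon^{\nu-n-2}$ and let $\varepsilon\to0$. Only the terms of order $\nu$ survive, with their coefficients frozen at $x_0$:
\be
\int_{r>0}\big(H_1\cdot\sigma(\partial)H_2-H_2\cdot\sigma(\partial)H_1\big)=0
\label{green}
\ee
for all compactly supported $H_i$ that vanish at $r=0$. Taking supports inside $r>0$ shows that $\sigma(\partial)$ is formally self-adjoint. Write $\sigma(\partial)=\sum_{j\leq\mu}\sigma_j(\partial_z)\partial_r^j$ with $\sigma_\mu\neq0$. Integration by parts turns \eq{green} into
\be
\sum_{j\leq\mu}\ \sum_{i=0}^{j-1}(-1)^{i}\int_{r=0}\partial_r^iH_1\cdot\sigma_j(\partial_z)\,\partial_r^{j-1-i}H_2=0 .
\ee
If $\mu\geq3$, we may take $H_1=r\phi_1(z)$ and $H_2=r^{\mu-2}\phi_2(z)$ near $r=0$. Only the term $i=1$, $j=\mu$ remains. It gives $\int\phi_1\cdot\sigma_\mu(\partial_z)\phi_2=0$ for all compactly supported $\phi_i$, contradicting $\sigma_\mu\neq0$. Hence $\mu\leq2$. Since $\sigma_j$ is homogeneous of degree $\nu-j$, the symbol $\sigma$ vanishes to order at least $\nu-2$ at $\xi$. This holds at every nonzero null covector.

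A polynomial that vanishes on the light cone is divisible by $\xi^2=g^{ab}\xi_a\xi_b$. Indeed, in an orthonormal basis its remainder on division has the form $\xi_0\alpha(\vec\xi\,)+\gamma(\vec\xi\,)$, and vanishing at $\xi_0=\pm|\vec\xi\,|$ forces $\alpha=\gamma=0$. The gradient of $\xi^2$ is nonzero away from the origin, so each division lowers the order of vanishing there by exactly one. Therefore
\be
\sigma(\xi)=(\xi^2)^{\nu-2}\rho(\xi),
\ee
where $\rho\neq0$ is a matrix of homogeneous polynomials of degree $4-\nu$. So $\rho$ is either linear ($\nu=3$) or constant ($\nu=4$).

General covariance gives $\mathcal K(\pounds_wg)=\pounds_w\mathcal E$ for every vector field $w$. The right-hand side is of first order in $w$, so the terms of order $\nu+1$ on the left must vanish. Thus $\sigma(\xi)$, and hence $\rho(\xi)$, annihilates $\xi_aw_b+\xi_bw_a$. Suppressing the free pair of indices, we have $\rho^{ab}(\xi)\xi_a=0$, with $\rho^{ab}$ symmetric. If $\rho$ is constant, it vanishes. If $\rho^{ab}=\rho^{abc}\xi_c$, then $\rho^{abc}$ is symmetric in $a,b$ and antisymmetric in $a,c$, so it again vanishes. This contradiction shows that $\nu\leq2$.

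The tensor $\mathcal E^{ab}/\sqrt{-g}$ is therefore symmetric, divergence-free, and constructed covariantly from the metric and its first two derivatives. Lovelock's theorem \cite{Lov} states that any such tensor equals $\cG^{ab}$ for some constants $c_m$, which completes the proof.

\section{Finding All Holographically Conjugate Variables in Einstein's Theory}
\label{appB}

The momentum conjugate to $f^{ab}$ is $N^c_{ab}=-\Gamma^c_{ab}+\frac12(\delta^c_a\Gamma^d_{bd}+\delta^c_b\Gamma^d_{ad})$ \cite{PMP}. For variables $y^I$ related to $f^{ab}$ by a smooth invertible map, the chain rule gives $p^c_I=N^c_{ab}\,\partial f^{ab}/\partial y^I$. Hence
\be
p^c_I\delta y^I=N^c_{ab}\delta f^{ab},\qquad y^I\delta p^c_I=f^{ab}\delta N^c_{ab}+\delta\big(N^c_{ab}Y^{ab}\big),\qquad Y^{ab}\equiv y^I\frac{\partial f^{ab}}{\partial y^I}-f^{ab}.
\ee
The condition $Y^{ab}=0$ is equivalent to Euler's relation $f^{ab}\,\partial y^I/\partial f^{ab}=y^I$. When it holds, the $y^I$ give the same splitting as $f^{ab}$.

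Conversely, suppose that $y^I\delta p_I$ gives $S\delta T$ on all stationary horizons. Since the $y^I$ need not be tensors, we take this to mean in Gaussian null coordinates and in all charts linearly related to them. Consider
\be
ds^2=-2\kappa r\,du^2+2\,du\,dr+(1+2\chi r)\,\delta_{AB}dx^Adx^B
\ee
and vary the constants $\kappa$ and $\chi$. At $r=0$ the metric, and with it $Y^{ab}$, is constant and does not vary, and $N^r_{ab}Y^{ab}=2\kappa Y^{ur}+n\chi Y^{rr}$. Since $f^{ab}\delta N^r_{ab}$ already gives $S\delta T$, we need $Y^{rr}=Y^{ur}=0$. Any Lorentzian matrix, together with any of its null covectors, arises as $(g_{ab},dr)$ in some linearly related chart. So $Y^{ab}\xi_a\xi_b=0$ for all null $\xi$, which makes $Y^{ab}$ proportional to $g^{ab}$. Then $Y^{ur}=0$ gives $Y^{ab}=0$.

\section{Proof of the Conservation Equations}
\label{appC}

To prove \eq{en}, take $X^a{}_be^bE_a=e^-\ell$ in \eq{Gdef}, before pulling back to $\N$. We have ${\rm vol}=e^-\wedge e^+\wedge\epsilon$ and $\cG^-{}_+=-\cG_{\ell\ell}$. Removing the factor $e^-$ and using \eq{curv}, we get
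\be
\cG_{\ell\ell}\,du\wedge\epsilon=-\big[Z\,W'(F+2\vt\psi)\,\sQ\big].
\ee
Since $W'(F+2\vt\psi)=W'(F)+2\vt\psi\Phi$ and $Z\psi=-\psi Z$,
\be
Z\,W'(F+2\vt\psi)=D\vt\,W'(F)-\big\{\varpi W'(F)+2\psi Z\Phi\big\}\vt .
\ee
From $D\sQ=du\,\vt\,\sQ$ we also have
\be
d\big[\vt W'(F)\sQ\big]=\big[D\vt\,W'(F)\sQ\big]+\big[du\,\vt\,W'(F)\,\vt\,\sQ\big].
\ee
Together these give $\cG_{\ell\ell}\,du\wedge\epsilon=8\pi[\sP\vt\sQ]-d[\vt W'(F)\sQ]$. By \eq{Pidef}, this is \eq{en}.

For \eq{mom} we use diffeomorphism invariance, as is done in general relativity \cite{HF,CFSS}. Let $w$ be a vector field supported near an interior point of $\N$ and tangent to the cuts on $\N$. Its flow preserves $\N$ and $u$, so $\delta g=\pounds_wg$ is an allowed variation, with
\be
\delta q_{AB}=D_Aw_B+D_Bw_A,\qquad\delta v^A=-\pounds_\ell w^A .
\ee
The flow leaves unchanged both $\int_\N[\sP\sQ]$ and the action of the region out of which $k$ points. We integrate \eq{var} over this region and use $\nabla_a\cG^{ab}=0$, \eq{main} and \eq{pdq}. The result is
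\be
0=\int_\N\Big(\frac{\cG_{\ell A}w^A}{8\pi}-\Pi^{AB}D_Aw_B-j_A\pounds_\ell w^A\Big)du\wedge\epsilon .
\ee
We integrate by parts, using $\pounds_\ell(du\wedge\epsilon)=\theta\,du\wedge\epsilon$. Since $w^A$ is arbitrary, \eq{mom} follows.

\end{document}
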